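\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lthm}{Theorem}
\renewcommand{\thelthm}{\Alph{lthm}}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\Gal}{\mathrm{Gal}}
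\newcommand{\vp}{\varphi}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title{A converse to the congruences of $p$-adic $L$-functions of modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a converse to the congruences of Vatsal, Emerton--Pollack--Weston and Corpuz--Lei. A congruence between the cyclotomic Mazur--Tate elements of two residually irreducible eigenforms forces a congruence of the same depth between their Galois representations. The weights, levels and slopes are arbitrary, and no twist of conductor prime to $p$ is used. At non-ordinary primes in the Fontaine--Laffaille range, it follows that the signed $p$-adic $L$-functions and the Hecke polynomial at $p$ detect the exact depth of a congruence. For elliptic curves that are supersingular at $p\ge5$, a single signed power series modulo $p^r$ determines the Galois module of $p^r$-torsion points.
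\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be an odd prime. Congruent eigenforms have congruent $p$-adic $L$-functions, once the Euler factors at the bad primes have been removed. For ordinary forms this is due to Vatsal \cite{Vat}, and it underlies the comparison of Iwasawa invariants by Greenberg--Vatsal \cite{GV} and Emerton--Pollack--Weston \cite{EPW}. For non-ordinary forms one works with the bounded signed $p$-adic $L$-functions of Pollack \cite{Pol}, Sprung \cite{Spr}, Lei--Loeffler--Zerbes \cite{LLZ} and B\"uy\"ukboduk--Lei \cite{BL}. The congruence between these was proved by Corpuz and Lei \cite{CL}.

This article asks whether these congruences are optimal. Can two $p$-adic $L$-functions be more congruent than the forms they come from? In particular, does a $p$-adic $L$-function modulo $p$ remember the residual representation? The twists of a form by \emph{all} Dirichlet characters see all of its modular symbols, and so they detect congruences; see \cite{AS,KM}. The $p$-adic $L$-function only sees the cusps $a/p^n$, and this set is not preserved by the Hecke correspondences away from $p$. In characteristic zero, Luo and Ramakrishnan \cite{LR} showed that twisted central values determine a newform, but their analytic method gives no information modulo $p^r$.

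We show that no depth is lost. Fix embeddings of $\overline\QQ$ into $\mathbb C$ and $\overline{\QQ}_p$. Let $f\in S_{k_f}(\Gamma_1(N_f),\epsilon_f)$ and $g\in S_{k_g}(\Gamma_1(N_g),\epsilon_g)$ be normalized newforms of weights at least $2$. Let $E/\Qp$ be a finite extension containing their Fourier coefficients, with ring of integers $\cO$, uniformizer $\varpi$ and residue field $\FF$. The following assumptions will be used, each only where it is cited.

\begin{assumption}\label{as:irr}
\textit{(irreducible)} The residual representations $\overline\rho_f$ and $\overline\rho_g$ are absolutely irreducible.
\end{assumption}

\begin{assumption}\label{as:FL}
\textit{(non-ordinary, Fontaine--Laffaille)} We have $k_f=k_g=k<p$, $p\nmid N_fN_g$ and $\mathrm{lcm}(N_f,N_g)\ge4$, and $\varpi$ divides $a_p(f)$ and $a_p(g)$.
\end{assumption}

\begin{assumption}\label{as:unr}
\textit{(unramified)} We may take $\varpi=p$.
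\end{assumption}

Assumptions~\ref{as:FL} and~\ref{as:unr} describe the setting of \cite{CL}. Assumption~\ref{as:FL} implies Assumption~\ref{as:irr}, by a theorem of Fontaine \cite[Theorem~2.6]{Edi}.

Let $\Sigma_0$ be the set of primes dividing $N_fN_g$, and let $\omega$ be the Teichm\"uller character. For $\natural\in\{\sharp,\flat\}$, let $L_{p,\Sigma_0}(f,\natural,\omega^i,X)\in\cO[[X]]$ be the $\omega^i$-branch of the $\Sigma_0$-imprimitive signed $p$-adic $L$-function (see \S\ref{sec:signed}). We need only the sum of the branches of one parity,
\[
\cL^\pm_{\Sigma_0}(f,\natural)=\sum_{\substack{0\le i\le p-2\\(-1)^i=\pm1}}L_{p,\Sigma_0}(f,\natural,\omega^i,X)\in\cO[[X]].
\]

\begin{lthm}[Theorem~\ref{thm:signed}]\label{A}
Suppose that Assumptions~\ref{as:FL} and~\ref{as:unr} hold. Fix $r\ge1$ and a sign $\pm$. The following are equivalent.
\begin{enumerate}
\item[(i)] $a_m(f)\equiv a_m(g)\bmod p^r$ for all $m$ prime to $N_fN_g$.
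\item[(ii)] The Hecke polynomials of $f$ and $g$ at $p$ are congruent modulo $p^r$, and there is $u\in\cO^\times$ such that
\begin{equation}\label{eq:intro}
\cL^\pm_{\Sigma_0}(f,\natural)\equiv u\,\cL^\pm_{\Sigma_0}(g,\natural)\bmod p^r\cO[[X]]
\end{equation}
for both $\natural\in\{\sharp,\flat\}$.
\end{enumerate}
If $p^r$ divides $a_p(f)$ and $a_p(g)$, which is automatic for $r=1$, they are also equivalent to:
\begin{enumerate}
\item[(iii)] The congruence \eqref{eq:intro} holds for one $\natural\in\{\sharp,\flat\}$ and some $u\in\cO^\times$.
\end{enumerate}
\end{lthm}

That (i) implies the other conditions is the theorem of Corpuz and Lei. The reverse implications are proved here. The unit $u$ reflects the choice of periods. For elliptic curves $A_1,A_2$ over $\QQ$ with good supersingular reduction at $p\ge5$, the theorem says that $A_1[p^r]\cong A_2[p^r]$ if and only if \eqref{eq:intro} holds for one $\natural$ and some unit $u$ (Corollary~\ref{cor:elliptic}).

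Theorem~\ref{A} follows from a statement that has no hypothesis at $p$. Let $\vp_f^\pm:\QQ\to\cO$ be the modular symbol of $f$ whose values at the cusps $a/p^n$ are the coefficients of the Mazur--Tate elements. An \emph{eigensymbol} attached to $f$ is a finite $E$-linear combination of the functions $x\mapsto\vp_f^\pm(mx)$, $m\ge1$. This includes the symbols of depleted and $p$-stabilized forms.

\begin{lthm}[Theorem~\ref{thm:general}]\label{B}
Suppose that Assumption~\ref{as:irr} holds. Let $\vp$ and $\vp'$ be $\cO$-valued eigensymbols attached to $f$ and $g$, with $\vp\not\equiv0\bmod\varpi$. Suppose that
\[
\vp(a/p^n)\equiv\vp'(a/p^n)\bmod\varpi^r
\]
for all integers $a$ in a non-empty open subset of $\Zp^\times$ and all $n$ in an infinite arithmetic progression of positive integers. Then $\rho_f\cong\rho_g$ modulo $\varpi^r$.
\end{lthm}

For ordinary forms of any two weights, this gives the converse of the congruences in \cite{Vat,EPW}, and it is enough to compare the two measures on one arbitrarily small disc (Corollary~\ref{cor:ordinary}). The proof also shows that the power series in Theorem~\ref{A} are never divisible by $p$.

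\begin{lthm}[Theorem~\ref{thm:mu}]\label{C}
Suppose that Assumptions~\ref{as:FL} and~\ref{as:unr} hold. Then $\cL^\pm_{\Sigma_0}(f,\natural)$ has $\mu$-invariant zero, for each sign and each $\natural$. Hence, for each $\natural$, we have $\mu(L_p(f,\natural,\omega^i,X))=0$ for at least one even $i$ and at least one odd $i$.
\end{lthm}

We proceed as follows. Section~\ref{sec:review} recalls the modular symbols. In Section~\ref{sec:principle} we prove an analogue of the $q$-expansion principle: a sum of eigensymbols that is integral at the cusps appearing in Theorem~\ref{B} is integral at every cusp. We regard cusps as vectors in $\ZZ[1/p]^2$ and join two of them when they form a basis. Two vectors with a common neighbour have infinitely many, and we can control the $p$-adic position of these neighbours. This removes the restrictions on $a$ and $n$, at the cost of taking finite differences. Elementary generation in $\SL_2(\ZZ[1/p])$ then shows that these differences are Eisenstein, and the Hecke action shows that they vanish. Section~\ref{sec:signed} relates the signed $p$-adic $L$-functions to modular symbols, and Section~\ref{sec:proofs} contains the proofs of the three theorems.

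The closest earlier work concerns the generation of the homology of modular curves by symbols with $p$-power denominators. This question and its bearing on $\mu$-invariants were studied by Kim and Sun \cite{KS}. He and Yan \cite[Theorem~1.4]{HY} recently proved a surjectivity theorem for such cusps in abelian covers, using the congruence subgroup property and the splitting of central extensions. Our Theorem~\ref{thm:principle} could also be deduced from their result, which needs only one large $n$. We include a short independent proof, in which the use of powers of $p$ as units goes back to Serre \cite{Ser} and Vaserstein \cite{Vas}. To our knowledge, Theorems~\ref{A} and~\ref{B} are new. Theorem~\ref{C} is a by-product in the spirit of \cite{KS,HY}.

We should say what is not achieved. The transfer of the main conjecture in \cite{CL} assumes that the $\mu$-invariant of a \emph{prescribed} branch vanishes, as conjectured by Greenberg, Perrin-Riou and Pollack. On the trivial branch this is known for a fixed elliptic curve at all large $p$ \cite{GZ}, and for weight two forms that are ordinary or have $a_p=0$ when $p\le3$ \cite{HY}; see also \cite{PT}. We do not prove it for $p\ge5$. Theorem~\ref{C} does not say which branch has $\mu=0$; see Remark~\ref{rem:limits}.

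\subsection{Notation}
Let $\cG_n=\Gal(\QQ(\mu_{p^n})/\QQ)$ for $1\le n\le\infty$, and let $\sigma_a\in\cG_n$ raise roots of unity to the power $a$. We have $\cG_{n+1}=\cG_1\times G_n$, where $G_n$ is cyclic of order $p^n$. Write $\bar\sigma_a$ for the image of $\sigma_a$ in $G_n$. A topological generator of $\varprojlim G_n$ identifies $\cO[G_n]$ with $\cO[[X]]/(\omega_n)$, where $\omega_n=(1+X)^{p^n}-1$.

We put $R=\ZZ[1/p]$, $\mathbf u(t)=\mat1t01$ and $\bar{\mathbf u}(t)=\mat10t1$. The groups $\Gamma(M)\subseteq\Gamma_1(M)\subseteq\Gamma_0(M)$ are the usual subgroups of $\SL_2(\ZZ)$. For $p\nmid N$, we write $\Gamma_R(N)$ for the kernel of $\SL_2(R)\to\SL_2(R/NR)$.

\section{Review of modular symbols and Mazur--Tate elements}\label{sec:review}

\subsection{Eigensymbols}
Let $f$ be a newform of weight $k\ge2$, level $N$ and character $\epsilon$. For $x,y\in\PP^1(\QQ)$ put
\begin{align*}
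\xi_f\{x,y\}(U,V)&=2\pi\sqrt{-1}\int_x^yf(z)(zU+V)^{k-2}\,dz,\\
\xi_f^\pm\{x,y\}(U,V)&=\tfrac12\bigl(\xi_f\{x,y\}(U,V)\pm\xi_f\{-x,-y\}(-U,V)\bigr).
\end{align*}
Choose cohomological periods $\Omega_f^\pm$ as in \cite[Definition~2.1]{PW}. This means that the polynomials $\xi_f^\pm\{x,y\}/\Omega_f^\pm$ all lie in $\cO[U,V]$ and do not all lie in $\varpi\cO[U,V]$. Define
\[
\vp_f^\pm(x)=\xi_f^\pm\{x,\infty\}(0,1)/\Omega_f^\pm\in\cO.
\]
Then $\vp_f^\pm(\infty)=0$, $\vp_f^\pm(x+1)=\vp_f^\pm(x)$ and $\vp_f^\pm(-x)=\pm\vp_f^\pm(x)$. For $\gamma=\mat abcd\in\Gamma_0(N)$, a change of variable gives
\begin{equation}\label{eq:transform}
\vp_f^\pm(\gamma x)-\vp_f^\pm(\gamma y)=\epsilon(d)\,\xi_f^\pm\{x,y\}(c,d)/\Omega_f^\pm.
\end{equation}

\begin{defn}
Let $D\ge1$. An \emph{eigensymbol of modulus $D$} attached to $f$ is a function
\[
\vp(x)=\sum_{m\mid D}c_m\,\vp_f^\pm(mx),\qquad c_m\in E,
\]
for one of the two signs. Its values are bounded.
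\end{defn}

\begin{lemma}\label{lem:eigen}
Let $\vp$ be an eigensymbol of modulus $D$ attached to $f$.
\begin{enumerate}
\item For every prime $\ell\nmid ND$ and every $x\in\QQ$,
\[
\sum_{b=0}^{\ell-1}\vp\Bigl(\frac{x+b}\ell\Bigr)+\epsilon(\ell)\ell^{k-2}\vp(\ell x)=a_\ell(f)\,\vp(x).
\]
\item Let $r\ge0$. If $s$ is large enough, then for all $\gamma=\mat abcd\in\Gamma_0(NDp^s)$ and $x,y\in\PP^1(\QQ)$,
\[
\vp(\gamma x)-\vp(\gamma y)\equiv\epsilon(d)d^{k-2}\bigl(\vp(x)-\vp(y)\bigr)\bmod\varpi^r\cO.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For $\vp_f^\pm$, part (1) follows on integrating $T_\ell f=a_\ell(f)f$ from $x$ and from $-x$ to $\infty$. It passes to $\vp_f^\pm(mx)$ because multiplication by $m$ permutes $\ZZ/\ell\ZZ$. For (2), note that $m\cdot\gamma x=\gamma_m(mx)$ with $\gamma_m=\mat a{mb}{c/m}d\in\Gamma_0(Np^s)$. A homogeneous polynomial $P\in\cO[U,V]$ of degree $k-2$ satisfies $P(c/m,d)\equiv d^{k-2}P(0,1)\bmod p^s$. Now apply \eqref{eq:transform}, taking $s$ so large that $p^sc_m\in\varpi^r\cO$ for all $m$.
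\end{proof}

\begin{lemma}\label{lem:primitive}
If $p\nmid N$ and $k\le p+1$, then $\vp_f^\pm\not\equiv0\bmod\varpi$.
\end{lemma}

\begin{proof}
The bottom rows of the elements of $\Gamma_0(N)$ cover $\FF_p^2\setminus\{0\}$. If $\vp_f^\pm\equiv0$, then by \eqref{eq:transform} the reduction of every $\xi_f^\pm\{x,y\}/\Omega_f^\pm$ vanishes on $\PP^1(\FF_p)$. Its degree is less than $p+1$, so it is zero. This contradicts the choice of $\Omega_f^\pm$.
\end{proof}

\subsection{Mazur--Tate elements}
For an $\cO$-valued eigensymbol $\vp$, put
\[
\vartheta_n(\vp)=\sum_{a\in(\ZZ/p^n\ZZ)^\times}\vp(a/p^n)\,\sigma_a\in\cO[\cG_n].
\]
Let $\theta_n(\vp,\omega^i)\in\cO[G_n]$ be the image of $\vartheta_{n+1}(\vp)$ under $\sigma_a\mapsto\omega^i(a)\bar\sigma_a$. If $\vp$ has sign $\pm$, this is zero unless $(-1)^i=\pm1$. By orthogonality,
\begin{equation}\label{eq:orth}
\sum_{(-1)^i=\pm1}\theta_n(\vp,\omega^i)=(p-1)\sum_{\substack{a\bmod p^{n+1}\\a\equiv1\bmod p}}\vp(a/p^{n+1})\,\bar\sigma_a.
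\end{equation}
The elements $\bar\sigma_a$ on the right are distinct.

Let $\Sigma$ be a finite set of primes different from $p$. Let $P_v(f,v^{-s})^{-1}$ be the Euler factor of $L(f,s)$ at $v$, and write $\prod_{v\in\Sigma}P_v(f,v^{-s})=\sum_me_mm^{-s}$. The $\Sigma$-depletion of $f$ is $\sum_me_mf(mz)$, and its symbol is the $\cO$-valued eigensymbol
\[
\vp^\pm_{f,\Sigma}(x)=\sum_m\frac{e_m}m\,\vp_f^\pm(mx).
\]
It has a modulus divisible only by primes of $\Sigma$, and
\begin{equation}\label{eq:euler}
\vartheta_n(\vp^\pm_{f,\Sigma})=\cE_\Sigma(f)\,\vartheta_n(\vp_f^\pm),\qquad\cE_\Sigma(f)=\prod_{v\in\Sigma}P_v(f,v^{-1}\sigma_v^{-1})\in\cO[[\cG_\infty]].
\end{equation}

\section{Modular symbols with $p$-power denominators}\label{sec:principle}

The aim of this section is the following integrality principle.

\begin{theorem}\label{thm:principle}
Let $\vp=\vp_1+\dots+\vp_h$, where $\vp_j$ is an eigensymbol attached to a newform $f_j$ with coefficients in $\cO$ and $\overline\rho_{f_j}$ absolutely irreducible. Let $\mathcal U\subseteq\Zp^\times$ be open and non-empty, and let $\mathcal N$ be an infinite arithmetic progression of positive integers. Suppose that, for each $n\in\mathcal N$, the class of $\vp(a/p^n)$ in $E/\cO$ is independent of $a\in\mathcal U\cap\ZZ$. Then $\vp(x)\in\cO$ for all $x\in\QQ$.
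\end{theorem}

Our one group-theoretic input is the following case of a theorem of Vaserstein \cite{Vas}, whose proof was completed by Liehl \cite{Lie}.

\begin{theorem}[Vaserstein, Liehl]\label{thm:VL}
Let $N\ge1$ be prime to $p$. The subgroup of $\SL_2(R)$ generated by $\mathbf u(NR)$ and $\bar{\mathbf u}(NR)$ contains $\Gamma_R(N^2)$.
\end{theorem}

\subsection{Symbols and their differences}
\begin{defn}
Let $B$ be an abelian group. A \emph{symbol of level $M$} is a function $\psi:\PP^1(\QQ)\to B$ such that $\psi(\infty)=0$, $\psi(x+1)=\psi(x)$, and $\psi\circ\gamma-\psi$ is constant for every $\gamma\in\Gamma(M)$. It is \emph{Eisenstein} if it is invariant under $\Gamma(M')$ for some $M'$. For $t\in R$, put
\[
\Delta_t\psi(x)=\psi(x+t)-\psi(x).
\]
\end{defn}

If $p^jt\in\ZZ$, then $\mathbf u(t)\Gamma(Mp^{2j})\mathbf u(-t)\subseteq\Gamma(M)$. So $\Delta_t\psi$ is a symbol of level $Mp^{2j}$. It depends only on $t$ modulo $\ZZ$. Hence, for any $N$ prime to $p$, we may assume that $t\in NR$.

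\begin{lemma}\label{lem:invariant}
A symbol $\psi$ with $\Delta_t\psi=0$ for all $t\in R$ is Eisenstein.
\end{lemma}

\begin{proof}
Let $Np^s$ be a level, with $p\nmid N$. Let $H$ be the group of $\gamma\in\Gamma_R(N)$ for which $\psi\circ\gamma-\psi$ is constant. It contains $\Gamma(Np^s)$, so it is open, and hence closed, in the $p$-adic topology of $\Gamma_R(N)$. It also contains $\mathbf u(NR)$. Thus its closure in $\SL_2(\Qp)$ contains $\mathbf u(\Qp)$ and some $\bar{\mathbf u}(t)$ with $t\ne0$. It therefore contains the antidiagonal matrix $\mathbf u(-1/t)\bar{\mathbf u}(t)\mathbf u(-1/t)$, and so is all of $\SL_2(\Qp)$. It follows that $H=\Gamma_R(N)$. The homomorphism $\gamma\mapsto\psi\circ\gamma-\psi$ from $H$ to $B$ kills every element that fixes a cusp. By Theorem~\ref{thm:VL}, it kills $\Gamma_R(N^2)$.
\end{proof}

Fix $N$ prime to $p$. We view a symbol as a function on non-zero column vectors $v=(v_1,v_2)^{\mathrm t}\in\QQ^2$, by $\psi(v)=\psi(v_1/v_2)$. We say that $v$ is \emph{$d$-deep} if $v_1\ne0$ and $v_2/v_1\in p^d\Zp$. We write $(v|w)$ for the matrix with columns $v$ and $w$. If it has determinant $1$ and both columns are $d$-deep, then
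\begin{equation}\label{eq:deep}
\frac1{v_1w_1}=\frac{w_2}{w_1}-\frac{v_2}{v_1}\in p^d\Zp.
\end{equation}
For $s,e\ge1$, put $Z_{s,e}=p^{e\ZZ}(1+p^s\Zp)\subseteq\Qp^\times$. A \emph{sector} is a non-empty subset of $\Qp^\times$ that is stable under multiplication by some $Z_{s,e}$.

\begin{defn}
Let $\cP$ be a coset of $\Gamma_R(N)$ in $\SL_2(R)$, and let $S_1,S_2$ be sectors. A symbol $\psi$ is \emph{null on $(\cP;S_1,S_2)$} if there is $d$ such that $\psi(v)=\psi(w)$ for every $(v|w)\in\cP$ with $d$-deep columns, $v_1\in S_1$ and $w_1\in S_2$.
\end{defn}

Let $J=\mat0{-1}10$. Since $(v|w)J=(w|{-v})$,
\begin{equation}\label{eq:swap}
\psi\text{ is null on }(\cP;S_1,S_2)\iff\psi\text{ is null on }(\cP J;S_2,-S_1).
\end{equation}

The next proposition is the main step.

\begin{proposition}\label{prop:spread}
Let $\psi$ be a symbol whose level is $N$ times a power of $p$. If $\psi$ is null on $(\cP;S_1,S_2)$, then $\Delta_t\psi$ is null on $(\cP;\Qp^\times,S_2)$ for every $t\in R$.
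\end{proposition}

\begin{proof}
Choose $s,e$ so that $\psi$ has level $Np^s$, $p^e\equiv1\bmod N$, and $Z=Z_{s,e}$ stabilizes $S_1$ and $S_2$. Fix $c\in S_1$, and let $d$ be as in the definition of nullity. Call $(v|w)\in\cP$ \emph{admissible} if its columns are $d$-deep and $w_1\in S_2$. No condition is imposed on $v_1$. Suppose that $(v|w)$ is admissible and that
\begin{equation}\label{eq:small}
\sigma\in NR,\qquad\sigma v_1/w_1\in p^s\Zp.
\end{equation}
Then $w'=w+\sigma v$ satisfies $w_1'\in w_1(1+p^s\Zp)$ and $w_2'\in p^dw_1\Zp$. So $(v|w')$ is admissible too.

\smallskip
\emph{Step 1. If \eqref{eq:small} holds and $\sigma\in c^{-1}w_1Z$, then $\psi(w')=\psi(w)$.}

As $p$ is a unit of the finite ring $R/N\sigma R$, there is a power $\eta$ of $p^e$, divisible by $p^s$, such that $\tau=(1-\eta)/\sigma$ lies in $NR$. Put
\[
v'=v+\tau w=\sigma^{-1}(w'-\eta w).
\]
Then $\det(v'|w)=1$ and $\det(v'|w')=1-\sigma\tau=\eta$. Hence $(v'|w)$ and $(\eta^{-1}v'|w')$ both belong to $\cP$. The second expression for $v'$ gives
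\[
v_1'\in\sigma^{-1}w_1(1+p^s\Zp)\subseteq cZ,\qquad v_2'\in\sigma^{-1}p^dw_1\Zp.
\]
So $v'$ is $d$-deep, and $v_1'$ and $\eta^{-1}v_1'$ lie in $S_1$. The hypothesis now gives $\psi(w)=\psi(v')=\psi(w')$.

\smallskip
\emph{Step 2. If $\sigma\in NR$ and $\sigma v_1/w_1\in p^{2s+e}\Zp$, then $\psi(w+\sigma v)=\psi(w)$.}

Since $NR$ is dense in $\Qp$, there is $\sigma'\in NR\cap c^{-1}w_1Z$ with $s\le\ord_p(\sigma'v_1/w_1)<s+e$. Then $\sigma+\sigma'\in\sigma'(1+p^s\Zp)$. Apply Step~1 to $(v|w)$ with $\sigma+\sigma'$, and to $(v|w+\sigma v)$ with $\sigma'$. We obtain
\[
\psi(w)=\psi\bigl(w+(\sigma+\sigma')v\bigr)=\psi(w+\sigma v).
\]

\smallskip
\emph{Step 3.} We may assume that $t\in NR$. Let $d'\ge d$, and let $h=(v|w)\in\cP$ have $d'$-deep columns, with $w_1\in S_2$. Choose $\sigma\in NR$ such that $t'=\sigma v_1^2$ lies in $t+p^{d'}\Zp$. With $\rho=v_2/v_1\in p^{d'}\Zp$, we have
\[
h\,\mathbf u(\sigma)\,h^{-1}=1+t'\begin{pmatrix}-\rho&1\\-\rho^2&\rho\end{pmatrix}.
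\]
This matrix lies in $\Gamma_R(N)$, and it tends $p$-adically to $\mathbf u(t)$ as $d'\to\infty$, uniformly in $h$. Moreover, $\sigma v_1/w_1=t'/(v_1w_1)$ tends to $0$ uniformly, by \eqref{eq:deep}. So if $d'$ is large in terms of $t$, $s$ and $e$, then Step~2 applies to $\sigma$, and $\mathbf u(t)h=\gamma h\,\mathbf u(\sigma)$ for some $\gamma\in\Gamma(Np^s)$. Therefore
\[
\psi(\mathbf u(t)w)-\psi(\mathbf u(t)v)=\psi(w+\sigma v)-\psi(v)=\psi(w)-\psi(v).
\]
This says that $\Delta_t\psi(v)=\Delta_t\psi(w)$.
\end{proof}

\begin{lemma}\label{lem:connect}
A symbol that is null on $(\Gamma_R(N);\Qp^\times,\Qp^\times)$ is Eisenstein.
\end{lemma}

\begin{proof}
Let $\psi$ be such a symbol, of level $M$, and let $d\ge1$ be as in the definition of nullity. Let $\gamma\in\Gamma(MN^2p^d)$. It is enough to show that $\psi(x')=\psi(x)$, where $x=(1,0)^{\mathrm t}$ and $x'=\gamma x=(\alpha,\beta)^{\mathrm t}$. We may assume that $\beta\ne0$. Note that $x'$ is $d$-deep.

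By Theorem~\ref{thm:VL}, there are matrices $1=h_0,h_1,\dots,h_m=\gamma$ in $\Gamma_R(N)$ such that any two consecutive ones have a column in common. Let $\eta$ be a large power of $p$ with $\eta\equiv1\bmod N\beta R$, and put
\[
\delta=\begin{pmatrix}\eta^{-1}&\alpha(\eta-\eta^{-1})/\beta\\0&\eta\end{pmatrix}\in\Gamma_R(N).
\]
Then $\delta x=\eta^{-1}x$ and $\delta x'=\eta x'$. Write a column of some $h_j$ as $z=\lambda x+\lambda'x'$, so that $\delta z=\eta^{-1}\lambda x+\eta\lambda'x'$. If $\lambda=0$, this is a multiple of $x'$, so it is $d$-deep. If $\lambda\ne0$, it is $d$-deep once $\eta$ is $p$-adically small enough. We may therefore choose $\eta$ so that all the matrices $\delta h_j$ have $d$-deep columns. Then $\psi$ takes a single value on all these columns. They include $\delta x$ and $\delta x'$, which are multiples of $x$ and $x'$.
\end{proof}

\begin{proposition}\label{prop:third}
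Let $\mathcal U$ and $\mathcal N$ be as in Theorem~\ref{thm:principle}. Let $\psi$ be a symbol such that, for each $n\in\mathcal N$, the value $\psi(a/p^n)$ is independent of $a\in\mathcal U\cap\ZZ$. Then $\Delta_{t_3}\Delta_{t_2}\Delta_{t_1}\psi$ is Eisenstein for all $t_1,t_2,t_3\in R$.
\end{proposition}

\begin{proof}
Put $\psi_1=\Delta_{t_1}\psi$, and fix $a_0\in\mathcal U$ and $n_0\in\mathcal N$. Choose a level $Np^s$ of $\psi_1$, with $p\nmid N$, $s\ge1$ and $a_0+p^s\Zp\subseteq\mathcal U$. Choose a multiple $e$ of the difference of $\mathcal N$ with $p^e\equiv1\bmod N$. Let $Z=Z_{s,e}$. If $d\ge\max(s,n_0)$ is so large that $p^dt_1\in p^s\ZZ$, then
\begin{equation}\label{eq:psi1}
\psi_1(a/p^n)=0\qquad\text{for }a\equiv a_0\bmod p^s,\quad n\equiv n_0\bmod e,\quad n\ge d.
\end{equation}

We claim that $\psi_1$ is null on $(\Gamma_R(N);Z,S)$, where $S=a_0p^{-n_0}Z$. Let $(v|w)\in\Gamma_R(N)$ have $d$-deep columns, with $v_1\in Z$ and $w_1\in S$. After replacing it by $(\eta v|\eta^{-1}w)$ for some $\eta\in p^{e\ZZ}$, we have $v_1\in1+p^s\Zp$. Then $v$ is a primitive vector of $\ZZ^2$ congruent to $(1,0)^{\mathrm t}$ modulo $Np^s$. So it is the first column of some $\gamma\in\Gamma(Np^s)$, and $(v|w)=\gamma\,\mathbf u(z)$ with $z\in R$. In particular, $w_1-zv_1\in\ZZ$. By \eqref{eq:deep}, $w_1\in a_0p^{-n}(1+p^s\Zp)$ for some $n\ge d$ with $n\equiv n_0\bmod e$. Hence $z=a/p^n$ for an integer $a\equiv a_0\bmod p^s$. By \eqref{eq:psi1},
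\[
\psi_1(w)-\psi_1(v)=\psi_1(z)-\psi_1(\infty)=0,
\]
which proves the claim.

By Proposition~\ref{prop:spread} and \eqref{eq:swap}, the symbol $\Delta_{t_2}\psi_1$ is null on $(\Gamma_R(N)J;S,\Qp^\times)$. Applying both once more, we see that $\Delta_{t_3}\Delta_{t_2}\psi_1$ is null on $(\Gamma_R(N);\Qp^\times,\Qp^\times)$. Lemma~\ref{lem:connect} concludes the proof.
\end{proof}

\subsection{Removing the Eisenstein part}
For a prime $\ell$ and a function $\psi$ on $\QQ/\ZZ$, put
\[
\mathcal T_\ell\psi(x)=\sum_{b=0}^{\ell-1}\psi\Bigl(\frac{x+b}\ell\Bigr)+\psi(\ell x).
\]
If $\ell t\equiv t\bmod\ZZ$, then $\mathcal T_\ell$ commutes with $\Delta_t$.

\begin{lemma}\label{lem:eis}
If a symbol $\psi$ is invariant under $\Gamma(M)$, then $\mathcal T_\ell\psi=(\ell+1)\psi$ for all primes $\ell\equiv1\bmod M$.
\end{lemma}

\begin{proof}
Being periodic, $\psi$ is invariant under $\Gamma_1(M)$. Let $x=a/c$ be in lowest terms. The cusps $(x+b)/\ell$ and $\ell x$ are represented by $(a+bc,\ell c)$ and $(\ell a,c)$, and each of these vectors becomes primitive after division by $1$ or $\ell$. The resulting vectors are congruent modulo $M$ to $(a+bc,c)$ and $(a,c)$. So all $\ell+1$ cusps are $\Gamma_1(M)$-equivalent to $x$.
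\end{proof}

\begin{lemma}\label{lem:cheb}
Suppose that $\overline\rho_f$ is absolutely irreducible, and let $M$ be a multiple of $pN_f$. Then there is a prime $\ell\equiv1\bmod M$ with $a_\ell(f)\not\equiv\ell+1\bmod\varpi$.
\end{lemma}

\begin{proof}
Suppose not. By the Chebotarev density theorem, every element of $\overline\rho_f(G_{\QQ(\mu_M)})$ has trace $2$ and determinant $1$. This group is then a normal $p$-subgroup of the image of $\overline\rho_f$, so it is trivial by irreducibility. Thus $\overline\rho_f$ has abelian image, which contradicts absolute irreducibility.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:principle}]
Let $\psi$ and $\psi_j$ be the functions with values in $E/\cO$ induced by $\vp$ and $\vp_j$. Since the $\vp_j$ are bounded, Lemma~\ref{lem:eigen} provides a common multiple $M_0$ of the integers $pN_{f_j}$ such that each $\psi_j$ is a symbol of level $M_0$, and $\mathcal T_\ell\psi_j=a_\ell(f_j)\psi_j$ for all primes $\ell\equiv1\bmod M_0$.

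We claim that if an iterated difference $\psi'=\Delta_{t_m}\cdots\Delta_{t_1}\psi$, with $m\ge0$, is Eisenstein, then it is zero. Choose a multiple $M$ of $M_0$ such that $\psi'$ is $\Gamma(M)$-invariant and $Mt_1,\dots,Mt_m\in\ZZ$. For each $j$, let $\ell_j\equiv1\bmod M$ be a prime given by Lemma~\ref{lem:cheb} for $f_j$. The operator $\prod_j(\mathcal T_{\ell_j}-a_{\ell_j}(f_j))$ kills every $\psi_j$ and commutes with $\Delta_{t_1},\dots,\Delta_{t_m}$. So it kills $\psi'$. By Lemma~\ref{lem:eis}, it multiplies $\psi'$ by the unit $\prod_j(\ell_j+1-a_{\ell_j}(f_j))$. This proves the claim.

By Proposition~\ref{prop:third} and the claim, all differences of $\psi$ of order three vanish. If all differences of order $m+1$ vanish, then those of order $m$ are Eisenstein by Lemma~\ref{lem:invariant}, and so they vanish too. Descending to $m=0$ gives $\psi=0$.
\end{proof}

We shall need the following form of Ihara's lemma, which comes out of the theorem directly.

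\begin{corollary}\label{cor:ihara}
Suppose that $\overline\rho_f$ is absolutely irreducible and $\vp_f^\pm\not\equiv0\bmod\varpi$. Then $\vp^\pm_{f,\Sigma}\not\equiv0\bmod\varpi$ for every finite set $\Sigma$ of primes different from $p$.
\end{corollary}

\begin{proof}
The ring $\FF[[\cG_\infty]]$ is a product of $p-1$ copies of $\FF[[X]]$. In each of them, the image of $\sigma_v^{-1}$ is non-constant, hence transcendental over $\FF$. As $P_v(f,0)=1$, every component of $\cE_\Sigma(f)$ modulo $\varpi$ is non-zero. So $\cE_\Sigma(f)$ divides $\omega_j=X^{p^j}$ in $\FF[[\cG_\infty]]$ for some $j$. If $\vp^\pm_{f,\Sigma}\equiv0$, then \eqref{eq:euler} gives $\omega_j\vartheta_n(\vp_f^\pm)\equiv0$ for all $n$. In other words, $\vp_f^\pm(a/p^n)\bmod\varpi$ is independent of $a\in1+p^{j+1}\ZZ$. Theorem~\ref{thm:principle}, applied to $\varpi^{-1}\vp_f^\pm$, gives $\vp_f^\pm\equiv0$, a contradiction.
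\end{proof}

\section{Signed $p$-adic $L$-functions}\label{sec:signed}

In this section Assumptions~\ref{as:FL} and~\ref{as:unr} are in force. Everything stated for $f$ holds for $g$ as well. We write $L_p(f,\natural,\omega^i,X)$ for the signed $p$-adic $L$-functions of \cite[\S3]{CL}, formed with cohomological periods. Our element $\theta_n(\vp_f^\pm,\omega^i)$, where $\pm=(-1)^i$, is the Mazur--Tate element $\theta_{n,0}(f,\omega^i)$ of that paper, up to sign conventions which we absorb in the periods. We use the following result.

\begin{theorem}[{\cite[Theorems~3.12 and~3.13]{CL}}]\label{thm:CL1}
The series $L_p(f,\natural,\omega^i,X)$ lie in $\cO[[X]]$. For $n\ge1$ and $\pm=(-1)^i$,
\[
\theta_n(\vp_f^\pm,\omega^i)\equiv C^\sharp_{n,f}\,L_p(f,\sharp,\omega^i,X)+C^\flat_{n,f}\,L_p(f,\flat,\omega^i,X)\b mod{}\omega_n.
\]
\end{theorem}

Here $(C^\sharp_{n,f},C^\flat_{n,f})$ is the first row of the matrix $C_{n,f}$ of \cite[Definition~3.10]{CL}. Modulo $\omega_n$, that matrix is the inverse Mellin transform of
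\[
(1+\pi)\,\phi^n(P_f^{-1})\cdots\phi(P_f^{-1}),\qquad
P_f^{-1}=\begin{pmatrix}a_p(f)\delta^{1-k}&\delta^{1-k}\\-\epsilon_f(p)q^{k-1}&0\end{pmatrix},
\]
where $\phi(\pi)=(1+\pi)^p-1$, $q=\phi(\pi)/\pi$ and $\delta=p/(q-\pi^{p-1})\in\Zp[[\pi]]^\times$.

Put $\natural(n)=\sharp$ for even $n$ and $\natural(n)=\flat$ for odd $n$.

\begin{lemma}\label{lem:C}
Modulo $\omega_n$, each $C^\natural_{n,f}$ is the value at $(a_p(f),\epsilon_f(p))$ of a polynomial with coefficients in $\Zp[[X]]$ that depends only on $p$, $k$, $n$ and $\natural$. If $p^r\mid a_p(f)$, then modulo $(p^r,\omega_n)$ we have
\[
C^{\natural(n)}_{n,f}\equiv\epsilon_f(p)^{\lfloor n/2\rfloor}c_n,\qquad C^\natural_{n,f}\equiv0\quad\text{for }\natural\ne\natural(n),
\]
where $c_n\in\Zp[[X]]$ depends only on $p$, $k$ and $n$.
\end{lemma}

\begin{proof}
The first assertion holds because $\phi$ and the Mellin transform are $\cO$-linear and defined over $\Zp$. If $p^r\mid a_p(f)$, then $P_f^{-1}$ is antidiagonal modulo $p^r$. In a product of $n$ antidiagonal matrices, the first row is supported in the first column for even $n$ and in the second column for odd $n$. Its entry there involves exactly $\lfloor n/2\rfloor$ of the lower left entries.
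\end{proof}

Let $\Sigma$ be a finite set of primes different from $p$. Define $L_{p,\Sigma}(f,\natural,\omega^i,X)$ as the product of $L_p(f,\natural,\omega^i,X)$ and the $\omega^i$-component of $\cE_\Sigma(f)$. The Euler factors are normalized so that this series corresponds to the $\Sigma$-depletion of $f$, as in \cite[Remark~4.1]{CL}. Let $\cL^\pm_\Sigma(f,\natural)$ be the sum of these series over the $i$ with $(-1)^i=\pm1$. Since $C_{n,f}$ does not depend on $i$, Theorem~\ref{thm:CL1}, \eqref{eq:orth} and \eqref{eq:euler} give
\begin{equation}\label{eq:key}
(p-1)\sum_{\substack{a\bmod p^{n+1}\\a\equiv1\bmod p}}\vp^\pm_{f,\Sigma}(a/p^{n+1})\,\bar\sigma_a
=C^\sharp_{n,f}\,\cL^\pm_\Sigma(f,\sharp)+C^\flat_{n,f}\,\cL^\pm_\Sigma(f,\flat)\quad\text{in }\cO[G_n].
\end{equation}

Finally, we record the congruence whose converse we prove.

\begin{theorem}[{\cite[Lemma~4.3 and Theorem~4.5]{CL}}]\label{thm:CL2}
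Suppose that $a_m(f)\equiv a_m(g)\bmod p^r$ for all $m$ prime to $N_fN_g$. Then $\epsilon_f(p)\equiv\epsilon_g(p)\bmod p^r$. For a suitable choice of cohomological periods,
\[
L_{p,\Sigma_0}(f,\natural,\omega^i,X)\equiv L_{p,\Sigma_0}(g,\natural,\omega^i,X)\bmod p^r\cO[[X]]
\]
for all $\natural$ and $i$.
\end{theorem}

\section{Congruences and Iwasawa invariants}\label{sec:proofs}

\subsection{Arbitrary weights and slopes}

\begin{theorem}[Theorem~\ref{B}]\label{thm:general}
Suppose that Assumption~\ref{as:irr} holds. Let $\vp,\vp'$ be $\cO$-valued eigensymbols of modulus $D$ attached to $f,g$, with $\vp\not\equiv0\bmod\varpi$. Let $r\ge1$, let $\mathcal U$ and $\mathcal N$ be as in Theorem~\ref{thm:principle}, and suppose that
\[
\vp(a/p^n)\equiv\vp'(a/p^n)\bmod\varpi^r\qquad(a\in\mathcal U\cap\ZZ,\ n\in\mathcal N).
\]
Then, for every prime $\ell\nmid pDN_fN_g$,
\begin{equation}\label{eq:concl}
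a_\ell(f)\equiv a_\ell(g),\qquad\epsilon_f(\ell)\ell^{k_f}\equiv\epsilon_g(\ell)\ell^{k_g}\qquad\pmod{\varpi^r}.
\end{equation}
Consequently, $\rho_f\cong\rho_g$ modulo $\varpi^r$.
\end{theorem}

\begin{proof}
Theorem~\ref{thm:principle}, applied to $\varpi^{-r}(\vp-\vp')$, shows that $\vp\equiv\vp'\bmod\varpi^r$ on all of $\QQ$. Fix $x$ with $\vp(x)\in\cO^\times$. For large $s$, choose an element of $\Gamma_0(N_fN_gDp^s)$ with lower right entry $\ell$. Lemma~\ref{lem:eigen}(2), applied to $\vp$ and $\vp'$ with $y=\infty$, gives
\[
\epsilon_f(\ell)\ell^{k_f-2}\vp(x)\equiv\epsilon_g(\ell)\ell^{k_g-2}\vp(x)\bmod\varpi^r.
\]
This is the second congruence in \eqref{eq:concl}. It follows that the left-hand sides in Lemma~\ref{lem:eigen}(1) for $\vp$ and $\vp'$ are congruent, which gives the first.

By the Chebotarev density theorem, the traces of $\rho_f$ and $\rho_g$ agree modulo $\varpi^r$. A residually absolutely irreducible representation over $\cO/\varpi^r$ is determined by its trace \cite[Th\'eor\`eme~1]{Car}.
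\end{proof}

Suppose that $f$ is ordinary and $p\nmid N_f$, and let $\alpha_f$ be the unit root of its Hecke polynomial at $p$. For a finite set $\Sigma$ of primes different from $p$, the $\Sigma$-imprimitive $p$-adic $L$-function of sign $\pm$ is the measure on $\Zp^\times$ given by \cite{MTT}
\[
\nu^\pm_{f,\Sigma}(a+p^n\Zp)=\alpha_f^{-n}\,\widetilde\vp_f(a/p^n),\qquad
\widetilde\vp_f(x)=\vp^\pm_{f,\Sigma}(x)-\alpha_f^{-1}\epsilon_f(p)p^{k_f-2}\vp^\pm_{f,\Sigma}(px).
\]

\begin{corollary}\label{cor:ordinary}
Let $f$ and $g$ be ordinary, of any weights and of levels prime to $p$, and suppose that Assumption~\ref{as:irr} holds. Let $\nu$ and $\nu'$ be $\cO$-valued scalar multiples of $\nu^\pm_{f,\Sigma}$ and $\nu^\pm_{g,\Sigma}$, with $\nu\not\equiv0\bmod\varpi$. If the restrictions of $\nu$ and $\nu'$ to some non-empty compact open subset of $\Zp^\times$ are congruent modulo $\varpi^r$, then $\rho_f\cong\rho_g$ modulo $\varpi^r$.
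\end{corollary}

\begin{proof}
Let $\vp$ and $\vp'$ be the corresponding multiples of the eigensymbols $\widetilde\vp_f$ and $\widetilde\vp_g$. They are $\cO$-valued by Theorem~\ref{thm:principle}, and $\vp\not\equiv0\bmod\varpi$. Apply Theorem~\ref{thm:general}, letting $n$ run through the large multiples of the order of $(\cO/\varpi^r)^\times$.
\end{proof}

\subsection{Non-ordinary primes}
Under Assumption~\ref{as:FL}, Lemma~\ref{lem:primitive} and Corollary~\ref{cor:ihara} give
\begin{equation}\label{eq:nonzero}
\vp^\pm_{f,\Sigma}\not\equiv0\bmod\varpi
\end{equation}
for every finite set $\Sigma$ of primes different from $p$.

\begin{theorem}[Theorem~\ref{A}]\label{thm:signed}
Under Assumptions~\ref{as:FL} and~\ref{as:unr}, conditions \textup{(i)} and \textup{(ii)} of Theorem~\ref{A} are equivalent. If $p^r$ divides $a_p(f)$ and $a_p(g)$, they are equivalent to \textup{(iii)}.
\end{theorem}

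\begin{proof}
Cohomological periods are unique up to units. So (i) implies (ii) and (iii), by Theorem~\ref{thm:CL2}.

Assume (ii). By Lemma~\ref{lem:C}, we have $C^\natural_{n,f}\equiv C^\natural_{n,g}$ modulo $(p^r,\omega_n)$ for both $\natural$. Comparing coefficients in \eqref{eq:key} for $f$ and for $g$, we find that
\begin{equation}\label{eq:cong}
\vp^\pm_{f,\Sigma_0}(a/p^{n+1})\equiv u\,\vp^\pm_{g,\Sigma_0}(a/p^{n+1})\bmod p^r\qquad(a\equiv1\bmod p)
\end{equation}
for all $n\ge1$.

Assume instead that (iii) holds for $\natural$, and that $p^r$ divides $a_p(f)$ and $a_p(g)$. Choose $e\ge1$ with $\epsilon_f(p)^e=\epsilon_g(p)^e=1$. The integers $n\ge1$ with $\natural(n)=\natural$ and $e\mid\lfloor n/2\rfloor$ form an arithmetic progression. For these $n$, Lemma~\ref{lem:C} shows that the right-hand side of \eqref{eq:key} is congruent to $c_n\cL^\pm_{\Sigma_0}(f,\natural)$ modulo $p^r$, and likewise for $g$. So \eqref{eq:cong} holds on this progression.

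In both cases, \eqref{eq:nonzero} allows us to apply Theorem~\ref{thm:general} to $\vp^\pm_{f,\Sigma_0}$ and $u\vp^\pm_{g,\Sigma_0}$, with a modulus divisible only by primes of $\Sigma_0$. As the weights are equal, we obtain
\[
a_\ell(f)\equiv a_\ell(g),\qquad\epsilon_f(\ell)\equiv\epsilon_g(\ell)\qquad\pmod{p^r}
\]
for all primes $\ell\nmid pN_fN_g$. The first congruence also holds for $\ell=p$, by hypothesis. So does the second, as one sees by taking another prime congruent to $p$ modulo $N_fN_g$. Condition (i) now follows from the Hecke recursions.
\end{proof}

\begin{corollary}\label{cor:elliptic}
Let $A_1,A_2$ be elliptic curves over $\QQ$ with good supersingular reduction at $p\ge5$, and let $f,g$ be their newforms. Fix $\natural$ and a sign. Then $A_1[p^r]\cong A_2[p^r]$ as $G_\QQ$-modules if and only if $\cL^\pm_{\Sigma_0}(f,\natural)\equiv u\,\cL^\pm_{\Sigma_0}(g,\natural)\bmod p^r$ for some $u\in\Zp^\times$.
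\end{corollary}

\begin{proof}
Assumptions~\ref{as:FL} and~\ref{as:unr} hold with $E=\Qp$, and $a_p(f)=a_p(g)=0$ by the Hasse bound. By \cite[Th\'eor\`eme~1]{Car}, the isomorphism is equivalent to condition (i) of Theorem~\ref{A}.
\end{proof}

\begin{theorem}[Theorem~\ref{C}]\label{thm:mu}
Under Assumptions~\ref{as:FL} and~\ref{as:unr}, we have $\cL^\pm_\Sigma(f,\natural)\notin p\cO[[X]]$ for each sign, each $\natural$ and every finite set $\Sigma$ of primes different from $p$. In particular, for each $\natural$ there are an even $i$ and an odd $i$ with $\mu(L_p(f,\natural,\omega^i,X))=0$.
\end{theorem}

\begin{proof}
Suppose that $p$ divides $\cL^\pm_\Sigma(f,\natural)$. By \eqref{eq:key} and Lemma~\ref{lem:C} with $r=1$, it then divides $\vp^\pm_{f,\Sigma}(a/p^{n+1})$ whenever $a\equiv1\bmod p$ and $\natural(n)=\natural$. Theorem~\ref{thm:principle}, applied to $p^{-1}\vp^\pm_{f,\Sigma}$, contradicts \eqref{eq:nonzero}. The last assertion is the case $\Sigma=\emptyset$.
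\end{proof}

\begin{remark}\label{rem:limits}
Two questions remain open. First, we do not know whether the condition on the Hecke polynomials at $p$ can be dropped from Theorem~\ref{A}(ii) in general. Second, one would like to replace $\cL^\pm_{\Sigma_0}(f,\natural)$ by a single branch. The coefficients of $\theta_n(\vp,\omega^i)$ are the sums $\sum_{\zeta\in\mu_{p-1}}\zeta^i\vp(\zeta a/p^{n+1})$, with $a\equiv1\bmod p$. For $p\ge5$ they involve $(p-1)/2$ directions that are not rational multiples of one another, whereas Proposition~\ref{prop:spread} treats one direction only. The joint independence that would be needed is predicted by \cite[Conjecture~1.2]{HY}.
\end{remark}

\begin{thebibliography}{MTT}

\bibitem[AS]{AS} A.~Ash and G.~Stevens, \emph{Modular forms in characteristic $\ell$ and special values of their $L$-functions}, Duke Math. J. \textbf{53} (1986), 849--868.

\bibitem[BL]{BL} K.~B\"uy\"ukboduk and A.~Lei, \emph{Iwasawa theory of elliptic modular forms over imaginary quadratic fields at non-ordinary primes}, Int. Math. Res. Not. (2021), no.~14.

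\bibitem[Car]{Car} H.~Carayol, \emph{Formes modulaires et repr\'esentations galoisiennes \`a valeurs dans un anneau local complet}, Contemp. Math. \textbf{165} (1994), 213--237.

\bibitem[CL]{CL} R.~Corpuz and A.~Lei, \emph{Congruences of $p$-adic $L$-functions of modular forms at non-ordinary primes}, arXiv:2508.09733.

\bibitem[Edi]{Edi} B.~Edixhoven, \emph{The weight in Serre's conjectures on modular forms}, Invent. Math. \textbf{109} (1992), 563--594.

\bibitem[EPW]{EPW} M.~Emerton, R.~Pollack and T.~Weston, \emph{Variation of Iwasawa invariants in Hida families}, Invent. Math. \textbf{163} (2006), 523--580.

\bibitem[GV]{GV} R.~Greenberg and V.~Vatsal, \emph{On the Iwasawa invariants of elliptic curves}, Invent. Math. \textbf{142} (2000), 17--63.

\bibitem[GZ]{GZ} H.~Geng and S.~Zhai, \emph{On Greenberg's conjecture for elliptic curves}, arXiv:2612.29268.

\bibitem[HY]{HY} W.~He and X.~Yan, \emph{Cusp distribution and $\ell$-divisibility of cyclotomic $L$-values}, arXiv:2612.21606.

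\bibitem[KM]{KM} J.~Kramer-Miller, \emph{$p$-adic $L$-functions on Hida families}, arXiv:1507.01814.

\bibitem[KS]{KS} M.~Kim and H.-S.~Sun, \emph{Modular symbols and modular $L$-values with cyclotomic twists}, preprint.

\bibitem[Lie]{Lie} B.~Liehl, \emph{On the group $\SL_2$ over orders of arithmetic type}, J. Reine Angew. Math. \textbf{323} (1981), 153--171.

\bibitem[LLZ]{LLZ} A.~Lei, D.~Loeffler and S.~L.~Zerbes, \emph{Wach modules and Iwasawa theory for modular forms}, Asian J. Math. \textbf{14} (2010), 475--528.

\bibitem[LR]{LR} W.~Luo and D.~Ramakrishnan, \emph{Determination of modular forms by twists of critical $L$-values}, Invent. Math. \textbf{130} (1997), 371--398.

\bibitem[MTT]{MTT} B.~Mazur, J.~Tate and J.~Teitelbaum, \emph{On $p$-adic analogues of the conjectures of Birch and Swinnerton-Dyer}, Invent. Math. \textbf{84} (1986), 1--48.

\bibitem[Pol]{Pol} R.~Pollack, \emph{On the $p$-adic $L$-function of a modular form at a supersingular prime}, Duke Math. J. \textbf{118} (2003), 523--558.

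\bibitem[PT]{PT} V.~Pa\c{s}ol and G.~C.~\c{T}urca\c{s}, \emph{Cyclotomic Iwasawa invariants of newforms and Greenberg's conjecture}, arXiv:2612.43980.

\bibitem[PW]{PW} R.~Pollack and T.~Weston, \emph{Mazur--Tate elements of nonordinary modular forms}, Duke Math. J. \textbf{156} (2011), 349--385.

\bibitem[Ser]{Ser} J.-P.~Serre, \emph{Le probl\`eme des groupes de congruence pour $\SL_2$}, Ann. of Math. \textbf{92} (1970), 489--527.

\bibitem[Spr]{Spr} F.~Sprung, \emph{On pairs of $p$-adic $L$-functions for weight-two modular forms}, Algebra Number Theory \textbf{11} (2017), 885--928.

\bibitem[Vas]{Vas} L.~N.~Vaserstein, \emph{On the group $\SL_2$ over Dedekind rings of arithmetic type}, Math. USSR-Sb. \textbf{18} (1972), 321--332.

\bibitem[Vat]{Vat} V.~Vatsal, \emph{Canonical periods and congruence formulae}, Duke Math. J. \textbf{98} (1999), 397--419.

\end{thebibliography}

\end{document}
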